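\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Inn{\operatorname{Inn}}
\def\Min{\operatorname{Min}}
\def\Fix{\operatorname{Fix}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\scal}[2]{(#1\,|\,#2)}

\title[Automorphisms of universal Coxeter groups]{The outer automorphism group of a universal Coxeter group of rank at least four is not CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

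\begin{document}

\begin{abstract}
Let $W_n$ be the free product of $n$ groups of order two. We prove that $\Out(W_n)$ and $\Aut(W_n)$ act geometrically on a CAT(0) space only when $n\leq 3$. The negative statement holds for every free product of at least four non-trivial finite groups, three of which have even order. We also determine which free products of finite groups with a non-trivial free group have a CAT(0) outer automorphism group.

The main step is a rigidity theorem. Whenever $\Aut(W_3)$ acts properly and semisimply on a proper CAT(0) space with one-dimensional Tits boundary, the translation lengths of its basic partial conjugations are determined up to scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
This paper is about non-positive curvature for automorphism groups of free products of finite and cyclic groups.

For free groups the picture is classical. Gersten (\cite{Ger}) showed that $\Aut(F_k)$, $k\geq3$, and $\Out(F_k)$, $k\geq 4$, do not embed in any CAT(0) group, and Bridson and Vogtmann (\cite{BV}) showed that $\Out(F_3)$ is not CAT(0). In the other direction, Piggott, Ruane and Walsh (\cite{PRW}) proved that $\Aut(F_2)$ acts geometrically on a CAT(0) $2$-complex built by T.~Brady (\cite{Bra}).

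The simplest free product with torsion is the universal Coxeter group
$$W_n=\Z/2*\dots*\Z/2\qquad(n\text{ factors}).$$
The groups $\Out(W_3)\cong \mathrm{PGL}_2(\Z)$ and $\Aut(W_3)\cong\Aut(F_2)$ are CAT(0), and it has been an open question whether $\Out(W_n)$ and $\Aut(W_n)$ are CAT(0) for $n\geq4$ (see~\cite{Cun}). The closest earlier results concern particular spaces. Cunningham (\cite{Cun}) proved that for $n\geq 4$ the McCullough--Miller complex (\cite{MM}) of $W_n$ has no invariant piecewise Euclidean or piecewise hyperbolic CAT(0) metric. Lyman (\cite{Lym}) answered the corresponding question for the spine of the Outer Space of a general free product (\cite{KV,GL}), and found a single two-dimensional family in which such a metric exists. Negative results of this kind do not decide the question for the groups, which might act on some other space, possibly of much larger dimension.

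\subsection*{Main results}
We settle the question for every $n$.

\begin{thm*}[Theorem~\ref{finite} and Corollary~\ref{coxeter}]
Each of the groups $\Out(W_n)$ and $\Aut(W_n)$ is CAT(0) if and only if $n\leq 3$.

More generally, let $G$ be a free product of $n\geq4$ non-trivial finite groups, at least three of which have even order. Then neither $\Out(G)$ nor $\Aut(G)$ is CAT(0), and neither are their pure subgroups $\Out^0(G)$ and $\Aut^0(G)$.
\end{thm*}

In the presence of infinite cyclic factors we obtain a classification with no condition on the finite ones.

\begin{thm*}[Theorem~\ref{mixed}]
Let $G=A_1*\dots*A_n*F_k$, where the $A_i$ are non-trivial finite groups and $k\geq1$. Then $\Out(G)$ is CAT(0) if and only if $n+2k\leq4$.
\end{thm*}

\begin{rem}
In the second theorem, the positive case $(n,k)=(2,1)$ is Lyman's. The case which needs our method is $(n,k)=(1,2)$. The other negative cases are either known or follow from a variant of Gersten's argument.
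\end{rem}

\medskip

Let us describe the proof for $\Out(W_4)$. In a CAT(0) group, commuting elements have a scalar product, and relations in centralisers impose linear equations on these products. In the arguments of Gersten, and of Kapovich and Leeb (\cite{KL}) for mapping class groups, the equations force an element of infinite order to have translation length zero. The equations we meet have positive solutions, so we supplement them with inequalities. The group $\Out(W_4)$ is virtually two-dimensional. By a theorem of Kleiner (\cite{Kle}), any CAT(0) space on which it acts geometrically therefore has a Tits boundary of dimension at most one, whatever the dimension of the space itself. A suitable cycle of commuting elements draws a locally injective loop in this boundary, and such a loop has length at least $2\pi$.

We apply this to pentagons in $\Aut^0(W_3)$. The equations and inequalities turn out to have exactly one solution up to scale (Theorem~\ref{rigid}). In that solution, the inner automorphism of $W_3=\gp{a,b,c}$ given by $ab$ is $\sqrt3$ times as long as the automorphism that conjugates only $c$ by $ab$. Now $\Out^0(W_4)$ contains two copies of $\Aut^0(W_3)$ in which these two elements exchange roles, and this is the contradiction. Larger $n$ is reduced to $n=4$ by passing to fixed sets of elements of finite order.

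The use of short loops to constrain translation lengths goes back to N.~Brady and Crisp (\cite{BC}) and to Crisp and Paoluzzi (\cite{CP}), who work in links of points of two-dimensional spaces. In~\cite{CP} the geometric actions on two-dimensional CAT(0) spaces are classified for the central quotient of the $4$-string braid group, which has index two in $\Aut(F_2)$. The ratio $\sqrt3$ is the one seen in those actions. What we need is that it persists in all dimensions, and for the subgroup $\Aut^0(W_3)$.

\begin{rem}
We do not treat free products of $n\geq4$ finite groups of which at most two have even order. Also, the proofs use the torsion of the pure groups, so they do not decide whether some smaller subgroup of finite index in $\Out(W_4)$ is CAT(0).
\end{rem}

\subsection*{Structure of the paper}
After fixing notation, we prove the inequality for polygons in Section~\ref{s:poly} and construct the pentagons in Section~\ref{s:twists}. Section~\ref{s:rigid} contains the rigidity theorem, and Sections~\ref{s:finite} and~\ref{s:mixed} the two main results. Standard material on CAT(0) spaces and free products is collected at the end, in Section~\ref{s:basic}, to be consulted when needed.

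\section{Preliminaries}

\begin{conv}
CAT(0) spaces are proper, and actions on them are by isometries. An action is \emph{geometric} if it is proper and cocompact; it need not be faithful. A group is \emph{CAT(0)} if it has a geometric action on a CAT(0) space. This property passes to subgroups of finite index. The boundary $\partial X$ always carries the angular metric, which agrees with the Tits metric at distances less than $\pi$.

Automorphisms are composed as functions. If $G=A_1*\dots*A_n$ is a free product of non-trivial finite groups, the \emph{pure} automorphism group $\Aut^0(G)$ consists of the automorphisms that agree on each $A_i$ with some inner automorphism of $G$, depending on $i$. It has finite index in $\Aut(G)$, and we set $\Out^0(G)=\Aut^0(G)/\Inn(G)$.
\end{conv}

\begin{nt} We write:
\begin{itemize}
\item $i_g$ for the inner automorphism $h\mapsto ghg^{-1}$ (to \emph{conjugate by $g$} is to apply $i_g$);
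\item $[\phi]$ for the outer class of an automorphism $\phi$;
\item $C(g)$ for the centraliser of $g$;
\item $|g|=\inf_x d(x,gx)$ for the translation length of an isometry $g$, and $\Min(g)$ for the set where the infimum is attained;
\item $g^+,g^-\in\partial X$ for the forward and backward endpoints of an axis of a hyperbolic isometry $g$.
\end{itemize}
\end{nt}

\begin{lem}\label{scalar}
Let $\Gamma$ act properly by semisimple isometries on a CAT(0) space. For each $g\in\Gamma$ of infinite order there is a homomorphism $C(g)\to\R$, written $h\mapsto\scal gh$, such that:
\begin{enumerate}
\item $\scal gg=|g|^2>0$, and $\scal{fgf^{-1}}{fhf^{-1}}=\scal gh$ for all $f\in\Gamma$;
\item $\scal gh=0$ if $h$ is a product of finite-order elements of $C(g)$;
\item a subgroup $A\cong\Z^2$ acts as a lattice of translations on some flat plane, and on $A$ the pairing is the Euclidean scalar product of translation vectors.
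\end{enumerate}
\end{lem}
\begin{proof}
By properness $g$ is hyperbolic. The set $\Min(g)$ splits as $Y\times\R$, with $g$ translating the second factor by $|g|$. Each $h\in C(g)$ preserves this splitting and translates $\R$ by some amount $\delta(h)$ (\cite[II.6.8]{BH}). Put $\scal gh=|g|\,\delta(h)$. Then (1) and (2) are clear. The plane in (3) is given by the Flat Torus Theorem (\cite[II.7.1]{BH}). For $1\neq g\in A$ it is a union of axes of $g$, so $\delta(h)$ is the component of the vector of $h$ in the direction of $g$.
\end{proof}

\begin{defn}
An action of $\Gamma$ on a CAT(0) space $X$ is {\bf thin} if it is proper, all elements act as semisimple isometries, and $\partial X$ contains no simple closed curve of length less than $2\pi$.
\end{defn}

The restriction of a thin action to a subgroup is thin. Our supply of thin actions is the following consequence of Kleiner's work, which we derive in Section~\ref{s:basic}.

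\begin{lem}\label{twodim}
Suppose that $\Gamma$ acts properly and cocompactly on a contractible simplicial complex of dimension two. Then every geometric action of $\Gamma$ on a CAT(0) space is thin.
\end{lem}

\begin{lem}\label{quotient}
Let $N$ be a finite normal subgroup of $\Gamma$. If $\Gamma$ has a thin (respectively, geometric) action on a CAT(0) space, then so does $\Gamma/N$.
\end{lem}
\begin{proof}
The fixed set of $N$ is non-empty, closed, convex and $\Gamma$-invariant (\cite[II.2.8]{BH}). The action of $\Gamma/N$ on it is proper and semisimple (\cite[II.6.2]{BH}), and is cocompact if the original action is. The boundary of a closed convex subset embeds isometrically in the boundary of the whole space.
\end{proof}

\section{Polygons of commuting isometries}\label{s:poly}

\begin{defn}
A {\bf polygon} in a group is a sequence $(g_1,\dots,g_m)$, with $m\geq4$ and indices modulo $m$, such that for every $i$:
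\begin{enumerate}
\item $g_i$ commutes with $g_{i+1}$;
\item $g_{i-1}^j$ does not commute with $g_{i+1}^k$, for any non-zero integers $j,k$.
\end{enumerate}
We speak of a {\bf square} if $m=4$ and of a {\bf pentagon} if $m=5$.
\end{defn}

In a polygon each $g_i$ has infinite order, and no non-trivial power of $g_{i+1}$ is a power of $g_i$, since it would commute with $g_{i-1}$. Hence $\gp{g_i,g_{i+1}}\cong\Z^2$. Inverting some of the entries of a polygon gives another polygon.

\begin{defn}
In the situation of Lemma~\ref{scalar}, suppose that $\gp{g,h}\cong\Z^2$. The {\bf tilt} of the pair is the number $\alpha(g,h)\in(-\pi/2,\pi/2)$ given by
$$\sin\alpha(g,h)=\frac{\scal gh}{|g|\,|h|}.$$
\end{defn}

So the angle between the two translation vectors is $\pi/2-\alpha(g,h)$, and inverting one of $g,h$ changes the sign of the tilt.

\begin{prop}\label{polygon}
Let $(g_1,\dots,g_m)$ be a polygon in a group with a thin action. If $\e_1,\dots,\e_m\in\{\pm1\}$ have product $1$, then
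$$\sum_{i=1}^m\e_i\,\alpha(g_i,g_{i+1})\leq (m-4)\frac\pi2.$$
\end{prop}
\begin{proof}
We can write $\e_i=\eta_i\eta_{i+1}$ with $\eta_i=\pm1$. Replacing $g_i$ by $g_i^{\eta_i}$, we may assume that all $\e_i=1$.

Let $E_i$ be a flat plane for $A_i=\gp{g_i,g_{i+1}}$, and let $\sigma_i$ be the shorter arc of the circle $\partial E_i$ from $g_i^+$ to $g_{i+1}^+$. Its length is $\pi/2-\alpha(g_i,g_{i+1})\in(0,\pi)$. These arcs concatenate to a loop $\sigma$, and we must show that $\sigma$ has length at least $2\pi$.

We claim that $\sigma_{i-1}\cap\sigma_i=\{g_i^+\}$. Let $\xi$ be a common point and fix a base point $x$. There are asymptotic rays towards $\xi$ in $E_{i-1}$ and in $E_i$. So there are $a_j\in A_{i-1}$ and $b_j\in A_i$ such that $a_jx\to\xi$ in the cone topology and $d(a_jx,b_jx)$ is bounded. By properness we can pass to a subsequence on which $b_j^{-1}a_j$ is constant. Then
$$a_ja_1^{-1}=b_jb_1^{-1}\in A_{i-1}\cap A_i,$$
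so $\xi$ is a limit point of an orbit of $A_{i-1}\cap A_i$. This group cannot have rank two, for it would then contain non-trivial powers of both $g_{i-1}$ and $g_{i+1}$. Hence it contains $\gp{g_i}$ with finite index, and $\xi=g_i^{\pm}$. As $\sigma_i$ is shorter than $\pi$, it misses $g_i^-$. This proves the claim.

Parametrise $\sigma$ by arc length, as a periodic map $\R\to\partial X$. By the claim it is injective on all sufficiently short intervals. By compactness there are $s<t$ with $\sigma(s)=\sigma(t)$ and $t-s$ minimal. The restriction of $\sigma$ to $[s,t]$ is a simple closed curve, no longer than $\sigma$. Since the action is thin, its length is at least $2\pi$.
\end{proof}

\begin{cor}\label{square}
If $(g_1,g_2,g_3,g_4)$ is a square in a group with a thin action, then $\scal{g_1}{g_2}=0$.
\end{cor}
\begin{proof}
Adding the inequalities for the four admissible choices of signs with $\e_1=1$ gives $\alpha(g_1,g_2)\leq0$. The four choices with $\e_1=-1$ give the opposite inequality.
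\end{proof}

\section{Twists and two pentagons}\label{s:twists}

In this section $G$ is a free product of $l\geq3$ non-trivial finite cyclic groups. A {\bf basis} of $G$ is an ordered tuple $(p_1,\dots,p_l)$ with $G=\gp{p_1}*\dots*\gp{p_l}$.

Given a basis and an interval $I\subset\{1,\dots,l\}$, let $p_I$ be the product of the $p_i$, $i\in I$, in increasing order. The {\bf twist} $\tau_I\in\Aut^0(G)$ conjugates $p_i$ by $p_I$ for $i\in I$, and fixes the other basis elements. The twists $\tau_I$ and $\tau_J$ commute if the intervals are disjoint. They also commute if $J\subset I$, because then $\tau_J$ fixes $p_I$.

\begin{lem}\label{noncomm}
Let $I=\{1,\dots,l-1\}$ and $J=\{j,\dots,l\}$, where $2\leq j\leq l-1$. Then $[\tau_I^m]$ and $[\tau_J^k]$ do not commute, for any non-zero $m,k$. The same holds for $I=\{2,\dots,l\}$ and $J=\{1,\dots,j\}$.
\end{lem}
\begin{proof}
The second statement is the first one for the basis $(p_l^{-1},\dots,p_1^{-1})$. For the first we may assume $k>0$. We use normal forms in $G=H*\gp{p_l}$, where $H=\gp{p_1,\dots,p_{l-1}}$.

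The twist $\tau_I$ fixes the conjugacy class of $p_1p_{l-1}\in H$. If $[\tau_I^m]$ commutes with $[\tau_J^k]$, then $\tau_I^m$ also fixes the conjugacy class of $\tau_J^k(p_1p_{l-1})$. Writing $p_J=hp_l$ with $1\neq h\in H$, this class is represented by the cyclically reduced word
$$(h^{-1}p_1h)\;p_l(hp_l)^{k-1}\;p_{l-1}\;(p_l^{-1}h^{-1})^{k-1}p_l^{-1},$$
in which $p_{l-1}$ is a syllable. Now $\tau_I$ conjugates each $H$-syllable by $p_I$ and fixes the other syllables, so the word stays cyclically reduced. It follows that all the elements $p_I^{mi}p_{l-1}p_I^{-mi}$, $i\in\Z$, are among the finitely many syllables of this word. So $p_{l-1}$ commutes with a non-trivial power of $p_I$. This is absurd, since $p_I$ has infinite order and $C(p_{l-1})=\gp{p_{l-1}}$ is finite.
\end{proof}

\begin{nt}\label{uvtz}
Let $l=3$ and let $(p,q,r)$ be a basis. We define elements of $\Aut^0(G)$ as follows:
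\begin{itemize}
\item $u=i_{pq}$ and $z=i_{pqr}$;
\item $v$ fixes $p,q$ and conjugates $r$ by $(pq)^{-1}$;
\item $t=uv=\tau_{\{1,2\}}$ conjugates $p,q$ by $pq$ and fixes $r$;
\item $s=\tau_{\{2,3\}}$ conjugates $q,r$ by $qr$ and fixes $p$.
\end{itemize}
When the basis varies we write $t(p,q,r)$, and so on. Thus $s=t(q,r,p)$.
\end{nt}

No non-trivial power of $v$ is inner, because $v$ fixes $\gp{p,q}$, which has trivial centraliser. Hence $\gp{u,v}$ and $\gp{t,z}$ are isomorphic to $\Z^2$, and so is $\gp{s,z}$.

\begin{lem}\label{equations}
Let $l=3$ and let $\Aut^0(G)$ act properly by semisimple isometries on a CAT(0) space. Then for every basis $(p,q,r)$:
\begin{enumerate}
\item $\scal uv=0$ and $|t|^2=|u|^2+|v|^2$;
\item $\scal tz=|i_{pq}|^2$ and $\scal sz=|i_{qr}|^2$;
\item $|z|^2=|i_{pq}|^2+|i_{qr}|^2+|i_{pr}|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The automorphisms that fix $p,q$ and conjugate $r$ by an element of $\gp{p,q}$ form a group isomorphic to $\gp{p,q}$. This group contains $v$, commutes with $u$, and is generated by two elements of finite order. Apply Lemma~\ref{scalar}.

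(2) We have $z=u\,i_r$. The element $i_r$ has finite order, and it commutes with $t$ because $t(r)=r$. So $\scal tz=\scal tu=|u|^2$ by (1). In the same way, $z=i_p\,i_{qr}$ and $s(p)=p$ give $\scal sz=\scal s{i_{qr}}=|i_{qr}|^2$.

(3) Put $r'=qrq^{-1}$ and $w=pqr=pr'q$, and let $t_0=t(p,r',q)$. We use the lantern relation
$$t\,t_0\,s=z.$$
To check it, note that all four automorphisms fix $w$. Next,
$$t\,t_0\,s(r)=t\,t_0(r')=t(pr'p^{-1})=(pq)r(pq)^{-1}=wrw^{-1}.$$
Finally $t_0s(p)=t_0(p)=w\,q^{-1}pq\,w^{-1}$, and $t(q^{-1}pq)=p$, so $t\,t_0\,s(p)=wpw^{-1}$. The elements $w,r,p$ generate $G$, so the relation holds.

Applying the homomorphism $\scal z{\cdot}$ and using (2), we get
$$|z|^2=|i_{pq}|^2+|i_{pr'}|^2+|i_{qr}|^2.$$
The pure automorphism $(p,q,r)\mapsto(p,q,r')$ conjugates $i_{pr}$ to $i_{pr'}$, so these have the same length.
\end{proof}

Our first pentagon is special to factors of order two.

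\begin{lem}\label{pent1}
Let $(p,q,r)$ be a basis of $W_3$, and let $\iota\in\Aut^0(W_3)$ be the involution that fixes $p,q$ and sends $r$ to $qrq$. Put $t'=\iota t\iota$ and $z'=\iota z\iota$. Then
$$t'=uv^{-1},\qquad z'=i_{prq},\qquad \iota s\iota=s^{-1},$$
and $(t,z,s,z',t')$ is a pentagon in $\Aut^0(W_3)$.
\end{lem}
\begin{proof}
The involution $\iota$ commutes with $u$. It inverts $v$, since $\iota$ is a reflection and $v$ a translation in the infinite dihedral group considered in the proof of Lemma~\ref{equations}(1). This gives the first formula, and $\iota(pqr)=prq$ gives the second. The automorphism $\iota s\iota=t(q,qrq,p)$ fixes $p$ and conjugates $\gp{q,r}$ by $rq$, so it equals $s^{-1}$.

Both $t$ and $s$ commute with $z$. Conjugating by $\iota$, both $t'$ and $s$ commute with $z'$. Also $t,t'\in\gp{u,v}$ commute. Of the five remaining pairs, $(s,t')$ and $(z,t')$ are conjugate under $\iota$ to $(s^{-1},t)$ and $(z',t)$. So it is enough to check the following three, with exponents $m,k>0$.
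\begin{itemize}
\item $t^m$ and $s^k$ do not commute, by Lemma~\ref{noncomm}.
\item $z^m$ and $z'^k$ do not commute, because $(pqr)^m(prq)^k$ and $(prq)^k(pqr)^m$ are different reduced words and $W_3$ has trivial centre.
\item $t^m$ and $z'^k$ do not commute, because $t^m$ does not fix $(prq)^k$. Indeed, in $\gp{p,q}*\gp r$ the first syllable of $t^m((prq)^k)$ is $(pq)^mp(pq)^{-m}\neq p$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{embed}
If $H$ and $B$ are non-trivial groups, extension by the identity on $B$ embeds $\Aut(H)$ in $\Out(H*B)$. Indeed, if $i_g$ is the identity on $B$ then $g\in B$, and such an $i_g$ preserves $H$ only if $g=1$.
\end{rem}

The second pentagon is the familiar one formed by Dehn twists in a disc with four marked points.

\begin{lem}\label{pent2}
Let $l=4$. For any basis, the outer classes of
$$\tau_{\{1,2\}},\quad\tau_{\{1,2,3\}},\quad\tau_{\{2,3\}},\quad\tau_{\{2,3,4\}},\quad\tau_{\{3,4\}}$$
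form a pentagon in $\Out^0(G)$. In any proper semisimple action of $\Out^0(G)$, the first and last entries have scalar product $0$.
\end{lem}
\begin{proof}
Cyclically consecutive intervals are nested or disjoint, so consecutive entries commute. For the pair $\tau_{\{1,2\}},\tau_{\{2,3\}}$ and the pair $\tau_{\{2,3\}},\tau_{\{3,4\}}$, use Lemma~\ref{noncomm} with $l=3$ together with Remark~\ref{embed}. The other three non-consecutive pairs are covered by Lemma~\ref{noncomm} with $l=4$.

Finally, $\tau_{\{3,4\}}$ is the product of the two automorphisms that are the identity on $\gp{p_1,p_2}$ and act on $\gp{p_3,p_4}$ as $i_{p_3}$ and $i_{p_4}$. These have finite order and commute with $\tau_{\{1,2\}}$.
\end{proof}

\section{Rigidity of translation lengths}\label{s:rigid}

We now combine the equations of Lemma~\ref{equations} with the inequalities given by the first pentagon. The resulting system is solved by the next lemma. Here and later we use the identity
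\begin{equation}\label{cosines}
\sin^2(\alpha+\beta)=\sin^2\alpha+\sin^2\beta+2\sin\alpha\sin\beta\cos(\alpha+\beta).
\end{equation}

\begin{lem}\label{trig}
Let $\alpha_i,\gamma_i\in(0,\pi/2)$, $i=1,2,3$, satisfy
$$\alpha_i+\alpha_j\leq\gamma_i\leq\frac\pi2-\alpha_i\quad\text{for all }i\neq j,
\qquad\text{and}\qquad \sum_{i=1}^3\frac{\sin^2\alpha_i}{\sin^2\gamma_i}=1.$$
Then $\alpha_i=\pi/6$ and $\gamma_i=\pi/3$ for all $i$.
\end{lem}
\begin{proof}
Assume $\alpha_1\geq\alpha_2\geq\alpha_3$ and write $s_i=\sin\alpha_i$. The bounds on $\gamma_1$ give $2\alpha_1+\alpha_2\leq\pi/2$, so
$$\alpha_1+\alpha_2\leq\tfrac23(2\alpha_1+\alpha_2)\leq\pi/3.$$
By~\eqref{cosines},
$$\sin^2(\alpha_1+\alpha_2)\geq s_1^2+s_2^2+s_1s_2\geq s_1^2+2s_2^2,$$
with equality throughout only if $\alpha_1=\alpha_2=\pi/6$. The function
$$\theta\mapsto\frac{\sin\theta}{\sin(\alpha_1+\theta)}=\frac1{\sin\alpha_1\cot\theta+\cos\alpha_1}$$
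is strictly increasing on $(0,\pi/2)$. Therefore
$$1=\sum_{i=1}^3\frac{s_i^2}{\sin^2\gamma_i}
\leq\frac{s_1^2+s_2^2}{\sin^2(\alpha_1+\alpha_2)}+\frac{s_3^2}{\sin^2(\alpha_1+\alpha_3)}
\leq\frac{s_1^2+2s_2^2}{\sin^2(\alpha_1+\alpha_2)}\leq1.$$
So all three inequalities are equalities. Reading from right to left, they give $\alpha_1=\alpha_2=\pi/6$, then $\alpha_3=\alpha_2$, and then $\gamma_i=\pi/3$ for all $i$.
\end{proof}

\begin{thm}\label{rigid}
Let $(a,b,c)$ be a basis of $W_3$, and consider a thin action of $\Aut^0(W_3)$. After rescaling the metric, for every ordering $(p,q,r)$ of $a,b,c$ we have
$$|u|=\sqrt3,\qquad|v|=1,\qquad|t|=2,\qquad|z|=3,\qquad\alpha(t,z)=\alpha(s,z)=\frac\pi6.$$
\end{thm}
\begin{proof}
Exchanging $p$ and $q$ inverts $u$ and $v$. So the numbers $U_r=|u(p,q,r)|$ and $V_r=|v(p,q,r)|$ depend only on $r\in\{a,b,c\}$. By Lemma~\ref{equations}(3), for every ordering $|z|$ equals $L=(U_a^2+U_b^2+U_c^2)^{1/2}$. Define $\gamma_r,\alpha_r\in(0,\pi/2)$ by
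$$\tan\gamma_r=\frac{U_r}{V_r},\qquad\sin\alpha_r=\frac{U_r}{L}\,\sin\gamma_r.$$
Then $\sum_r\sin^2\alpha_r/\sin^2\gamma_r=1$.

Fix an ordering $(p,q,r)$. We compute the tilts of the pentagon $(t,z,s,z',t')$ of Lemma~\ref{pent1}. By Lemma~\ref{equations}, $|t|=U_r/\sin\gamma_r$ and $\scal tz=U_r^2$, so $\alpha(t,z)=\alpha_r$. In the same way $\alpha(z,s)=\alpha_p$. Conjugating by $\iota$, which inverts $s$, we get $\alpha(s,z')=-\alpha_p$ and $\alpha(z',t')=\alpha_r$. Finally, $t=uv$ and $t'=uv^{-1}$ with $u,v$ orthogonal, so
$$\sin\alpha(t',t)=\frac{U_r^2-V_r^2}{U_r^2+V_r^2}=-\cos2\gamma_r.$$
The five tilts are therefore
$$\alpha_r,\quad\alpha_p,\quad-\alpha_p,\quad\alpha_r,\quad 2\gamma_r-\frac\pi2.$$
Proposition~\ref{polygon}, with the signs $(+,+,-,+,-)$ and $(+,+,+,+,+)$, gives
$$\alpha_r+\alpha_p\leq\gamma_r\qquad\text{and}\qquad\alpha_r+\gamma_r\leq\frac\pi2.$$
This holds for all distinct $p,r\in\{a,b,c\}$. By Lemma~\ref{trig}, $\alpha_r=\pi/6$ and $\gamma_r=\pi/3$ for all $r$. So $U_r=L/\sqrt3$ and $V_r=L/3$, and we rescale to have $L=3$.
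\end{proof}

\begin{rem}
By Lemma~\ref{twodim} and~\cite{PRW}, the theorem applies to every geometric action of $\Aut(F_2)\cong\Aut(W_3)$ on a CAT(0) space.
\end{rem}

\begin{cor}\label{W4}
The group $\Out^0(W_4)$ has no thin action.
\end{cor}
\begin{proof}
Let $(a,b,c,d)$ be a basis. Let $\kappa_c$ be the class of the automorphism that conjugates $c$ by $(ab)^{-1}$ and fixes $a,b,d$, and define $\kappa_d$ symmetrically. Embed $\Aut^0(\gp{a,b,c})$ in $\Out^0(W_4)$ as in Remark~\ref{embed}. Then $u(a,b,c)$ becomes $\kappa_d$ and $v(a,b,c)$ becomes $\kappa_c$, so in a thin action $|\kappa_d|=\sqrt3\,|\kappa_c|$. The subgroup $\Aut^0(\gp{a,b,d})$ gives $|\kappa_c|=\sqrt3\,|\kappa_d|$. This is impossible, as both lengths are positive.
\end{proof}

\section{Free products of finite groups}\label{s:finite}

We first use the second pentagon to extend Corollary~\ref{W4} to a fourth factor of any order.

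\begin{prop}\label{cyclic}
Let $G=\gp a*\gp b*\gp c*\gp d$, where $a,b,c$ have order two and $d\neq 1$ has finite order. Then $\Out^0(G)$ has no thin action.
\end{prop}
\begin{proof}
Suppose that it has one. For distinct letters $e,f,g\in\{a,b,c,d\}$, let $\ell(ef,g)>0$ be the squared translation length of the class of the automorphism that conjugates $g$ by $(ef)^{-1}$ and fixes the other three letters. If $h$ is the remaining letter, and $\Aut^0(\gp{e,f,h})$ is embedded as in Remark~\ref{embed}, then
\begin{equation}\label{dictionary}
|u(e,f,h)|^2=\ell(ef,g),\qquad|v(e,f,h)|^2=\ell(ef,h).
\end{equation}
In particular $\ell(ef,g)=\ell(fe,g)$, because $i_{ef}$ and $i_{fe}$ are conjugate.

Apply Theorem~\ref{rigid} to $\Aut^0(\gp{a,b,c})$ and rescale accordingly. Among the six orderings $(p,q,r)$ of $a,b,c$, choose one for which $y=\ell(rd,p)$ is largest. Put
$$y'=\ell(rd,q),\qquad y''=\ell(qd,p),$$
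so that $y',y''\leq y$.

Consider the pentagon of Lemma~\ref{pent2} for the basis $(p,q,r,d)$. Its first three entries are the elements $t,z,s$ of the basis $(p,q,r)$, so its first two tilts equal $\pi/6$. Its fifth tilt is $0$. Its last three entries are the elements $t,z,s$ of the basis $(q,r,d)$. By Theorem~\ref{rigid} we have $\ell(qr,p)=1$ and $\ell(qr,d)=3$. So for the basis $(q,r,d)$, Lemma~\ref{equations} and~\eqref{dictionary} give
$$|t|^2=4,\qquad|s|^2=y+y',\qquad|z|^2=1+y+y'',\qquad\scal tz=1,\qquad\scal sz=y.$$
Thus the third and fourth tilts, $\beta$ and $\beta'$, are positive, and
$$\sin^2\beta=\frac1{4(1+y+y'')},\qquad\sin^2\beta'=\frac{y^2}{(y+y')(1+y+y'')}.$$
Proposition~\ref{polygon} gives $\beta+\beta'\leq\pi/6$. By~\eqref{cosines}, $\sin^2\beta+\sin^2\beta'<\sin^2(\beta+\beta')\leq1/4$. This simplifies to
$$4y^2<(y+y')(y+y''),$$
which contradicts $y',y''\leq y$.
\end{proof}

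\begin{cor}\label{four}
Let $G=A_1*A_2*A_3*A_4$, where the $A_i$ are non-trivial finite groups and at least three have even order. Then $\Out^0(G)$ is not CAT(0).
\end{cor}
\begin{proof}
By Theorem~\ref{spine} and Lemma~\ref{twodim}, it is enough to show that $\Out^0(G)$ has no thin action. Choose non-trivial elements $a_i\in A_i$, three of them of order two, and let $G_0=\gp{a_1}*\dots*\gp{a_4}$. Let $\Lambda\leq\Aut^0(G)$ be the group of automorphisms that map $G_0$ onto itself and conjugate each $A_i$ by some $g_i\in G_0$.

The restriction map $\Lambda\to\Aut^0(G_0)$ is onto, since the generators in Theorem~\ref{generators} lift to $\Lambda$. Its kernel is finite, since there $g_i\in\gp{a_i}$ for all $i$.

If $i_g\in\Lambda$, then $g=g_1c_1=g_2c_2$ with $g_i\in G_0$ and $c_i$ in the centre of $A_i$. Applying the retraction $G\to A_1$ that kills the other factors, we get $c_1\in\gp{a_1}$, and so $g\in G_0$. Hence the image of $\Lambda$ in $\Out^0(G)$ is $\Lambda/\{i_g:g\in G_0\}$, which maps onto $\Out^0(G_0)$ with finite kernel. By Lemma~\ref{quotient}, a thin action of $\Out^0(G)$ would give one of $\Out^0(G_0)$, contrary to Proposition~\ref{cyclic}.
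\end{proof}

With more than four factors, geometric actions need no longer be thin. However, one factor can be removed at a time by taking a centraliser.

\begin{prop}\label{drop}
Let $G=A_1*\dots*A_n$ be a free product of $n\geq3$ non-trivial finite groups, and let $H=A_1*\dots*A_{n-1}$.
\begin{enumerate}
\item If $\Aut^0(G)$ is CAT(0), then so is $\Out^0(G)$.
\item If $\Out^0(G)$ is CAT(0), then so is $\Out^0(H)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $1\neq a\in A_1$. Its centraliser $P$ in $G$ is contained in $A_1$, hence finite.

(1) The centraliser of $i_a$ in $\Aut^0(G)$ is the stabiliser of $a$, and it is CAT(0) by Lemma~\ref{centraliser}. It maps onto $\Out^0(G)$ with kernel $\{i_g:g\in P\}$, so Lemma~\ref{quotient} applies.

(2) Let $\theta\in\Aut^0(G)$ be the identity on $H$ and conjugate $A_n$ by $a$. It has finite order, so the centraliser $C$ of $[\theta]$ in $\Out^0(G)$ is CAT(0). Normal forms in $H*A_n$ show that the fixed subgroups of $\theta$ and of $i_a^{-1}\theta$ are
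$$\Fix(\theta)=H,\qquad\Fix(i_a^{-1}\theta)=P*A_n.$$
Indeed, $\theta$ multiplies by $a$ the (possibly trivial) $H$-syllable which precedes the first $A_n$-syllable of a word, while $i_a^{-1}\theta$ conjugates each $H$-syllable by $a^{-1}$ and fixes the others.

Let $S\leq\Aut^0(G)$ consist of the automorphisms that preserve $H$ and are the identity on $A_1*A_n$. This group commutes with $\theta$ and contains no non-trivial inner automorphism, so it embeds in $C$. Restriction to $H$ maps $S$ onto $\Out^0(H)$, because every pure class has a representative that is the identity on $A_1$. The kernel is isomorphic to the centre of $A_1$. By Lemma~\ref{quotient}, it remains to show that $S$ has finite index in $C$.

Let $Q$ be the group of those $\phi\in\Aut^0(G)$ that are the identity on $A_2$ and have $[\phi]\in C$. It maps onto $C$. For $\phi\in Q$, the automorphism $\phi\theta\phi^{-1}\theta^{-1}$ is inner and is the identity on $A_2$, so it takes only finitely many values. Hence the centraliser $Q_0$ of $\theta$ in $Q$ has finite index in $Q$.

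Let $\phi\in Q_0$. It preserves $\Fix(\theta)=H$, so it agrees on $A_1$ with $i_h$ for some $h\in H$. The automorphism $\psi=i_h^{-1}\phi$ represents $[\phi]$, preserves $H$, commutes with $\theta$, and is the identity on $A_1$. So it commutes with $i_a^{-1}\theta$, and restricts to an automorphism of $P*A_n$ that is the identity on $P$. There are only finitely many of these, because $\Out(P*A_n)$ is finite and $P$ has finite centraliser. If $\psi_1$ and $\psi_2$ arise in this way and agree on $A_n$, then $\psi_1^{-1}\psi_2\in S$. Thus the image of $Q_0$ in $C$ lies in finitely many cosets of $S$. As this image has finite index in $C$, so does $S$.
\end{proof}

\begin{thm}\label{finite}
Let $G$ be a free product of $n\geq4$ non-trivial finite groups, at least three of which have even order. Then none of $\Out^0(G)$, $\Out(G)$, $\Aut^0(G)$ and $\Aut(G)$ is CAT(0).
\end{thm}
\begin{proof}
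Order the factors so that the first three have even order. If one of the four groups is CAT(0), then so is $\Out^0(G)$, by passing to a subgroup of finite index and using Proposition~\ref{drop}(1). Applying Proposition~\ref{drop}(2) $n-4$ times, we contradict Corollary~\ref{four}.
\end{proof}

\begin{cor}\label{coxeter}
Each of the groups $\Out(W_n)$ and $\Aut(W_n)$ is CAT(0) if and only if $n\leq3$.
\end{cor}
\begin{proof}
For $n\geq4$ apply Theorem~\ref{finite}. The group $\Aut(W_3)$ is CAT(0) by~\cite{PRW}. The other groups with $n\leq3$ are finitely generated and virtually free, so they act geometrically on trees.
\end{proof}

\section{Adding infinite cyclic factors}\label{s:mixed}

Throughout this section $G=A_1*\dots*A_n*F_k$, with the $A_i$ finite and non-trivial and $k\geq1$. In the case $(n,k)=(1,2)$, a square forces two elements to be orthogonal while Theorem~\ref{rigid} forbids it.

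\begin{prop}\label{onetwo}
If $A$ is a non-trivial finite group, then $\Out(A*F_2)$ is not CAT(0).
\end{prop}
\begin{proof}
By Theorem~\ref{spine} and Lemma~\ref{twodim}, a geometric action would be thin. Identify $F_2$ with the characteristic subgroup of index two in $W_3=\gp{a,b,c}$ freely generated by $e=ab$ and $f=bc$. This subgroup has trivial centraliser in $W_3$, so restriction embeds $\Aut^0(W_3)$ in $\Aut(F_2)$, and hence in $\Out(A*F_2)$ by Remark~\ref{embed}.

Let $P=A*\gp e$. For $h\in P$, let $\lambda_h$ and $\rho_h$ be the classes of the automorphisms that are the identity on $P$ and send $f$ to $hf$ and to $fh$ respectively. As $P$ has trivial centraliser, these form two commuting copies of $P$ in $\Out(A*F_2)$.

For the basis $(a,b,c)$ we have $u=i_e$, $t(e)=e$ and $t(f)=abac=e^2f$. Therefore
$$t=\lambda_{e^2},\qquad t'=uv^{-1}=u^2t^{-1}=\rho_{e^{-2}}.$$
By Theorem~\ref{rigid}, $\scal t{t'}=|u|^2-|v|^2>0$. On the other hand, let $e_1$ be the conjugate of $e$ by a non-trivial element of $A$. Then $\gp{e,e_1}$ is free of rank two, so $(t,t',\lambda_{e_1},\rho_{e_1})$ is a square. This contradicts Corollary~\ref{square}.
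\end{proof}

For larger values of $n$ and $k$ the linear equations suffice, as in~\cite{Ger}.

\begin{lem}\label{gersten}
If $n\geq3$, or if $n\geq2$ and $k\geq2$, then $\Out(G)$ has no proper semisimple action on a CAT(0) space.
\end{lem}
\begin{proof}
Let $P=A_1*A_2$ and fix a free basis $f_1,\dots,f_k$ of $F_k$. The automorphisms below fix all finite factors and free generators that are not mentioned. In particular they are the identity on $P$, so the group they generate embeds in $\Out(G)$.

For $h\in P$, let $\lambda_h(f_1)=hf_1$. If $n\geq3$, let $\mu_h$ conjugate $A_3$ by $h$, and let $\theta$ conjugate $A_3$ by $f_1^{-1}$. Otherwise let $\mu_h(f_2)=hf_2$ and $\theta(f_2)=f_1^{-1}f_2$. In both cases $\lambda_h\mu_h\theta=\theta\lambda_h$, and every $\lambda_h$ commutes with every $\mu_{h'}$.

Take $h=a_1a_2$ with $1\neq a_i\in A_i$. Then $\gp{\lambda_h,\mu_h}\cong\Z^2$, and $\lambda_h=\lambda_{a_2}\lambda_{a_1}$ is a product of finite-order elements commuting with $\mu_h$. In a proper semisimple action, Lemma~\ref{scalar} would give
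$$|\lambda_h|^2=|\theta\lambda_h\theta^{-1}|^2=|\lambda_h\mu_h|^2=|\lambda_h|^2+|\mu_h|^2,$$
whereas $|\mu_h|>0$.
\end{proof}

\begin{thm}\label{mixed}
Let $G=A_1*\dots*A_n*F_k$, where the $A_i$ are non-trivial finite groups and $k\geq1$. Then $\Out(G)$ is CAT(0) if and only if $n+2k\leq4$.
\end{thm}
\begin{proof}
Suppose $n+2k\leq4$. For $(n,k)=(0,1)$ and $(1,1)$ the group $\Out(G)$ is finite, and for $(0,2)$ it is $\mathrm{GL}_2(\Z)$, which is virtually free. For $(2,1)$ it is CAT(0) by Theorem~\ref{known}(3).

Suppose $n+2k\geq5$. If $n\geq2$, then Lemma~\ref{gersten} applies. If $(n,k)=(1,2)$, then Proposition~\ref{onetwo} applies. If $n=1$ and $k\geq3$, or $n=0$ and $k\geq4$, then $\Out(G)$ contains $\Aut(F_3)$ by Remark~\ref{embed}, and Theorem~\ref{known}(1) applies. The last case, $(n,k)=(0,3)$, is Theorem~\ref{known}(2).
\end{proof}

\section{Background and quoted results}\label{s:basic}

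\subsection{CAT(0) spaces}
Our reference is~\cite{BH}. An isometry $g$ is \emph{semisimple} if $\Min(g)\neq\emptyset$, and every element of a group acting geometrically is semisimple (\cite[II.6.10]{BH}). With the angular metric, $\partial X$ is a complete CAT(1) space (\cite[II.9.13]{BH}).

\begin{thm}[Kleiner, {\cite[Theorems A and C]{Kle}}]\label{kleiner}
Let $X$ be a proper CAT(0) space with cocompact isometry group. If $X$ contains no isometrically embedded copy of Euclidean $3$-space, then every compact subset of the Tits boundary of $X$ has topological dimension at most one.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{twodim}]
Let $K$ be the given $2$-complex and let $\Gamma$ act geometrically on $X$. Then $X$ is quasi-isometric to $K$. If $X$ contained a flat $\R^3$, we would have a quasi-isometric embedding $\R^3\to K$. Since $K$ is uniformly contractible, extending over the skeleta of the unit cubulation of $\R^3$ makes this embedding continuous. The preimages of the open stars of the vertices of $K$ would then form an open cover of $\R^3$ by uniformly bounded sets, of multiplicity at most three. This contradicts Lebesgue's covering theorem, so Theorem~\ref{kleiner} applies to $X$.

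Suppose that $\sigma\subset\partial X$ is a simple closed curve of length less than $2\pi$, and let $\xi\in\sigma$. Every point of $\sigma$ is at distance less than $\pi$ from $\xi$, so it is joined to $\xi$ by a unique geodesic, which varies continuously with the point (\cite[II.1.4]{BH}). The union $D$ of these geodesics is compact, and $\sigma$ is null-homotopic in $D$. But $\dim D\leq1$, so every map from a closed subset of $D$ to a circle extends over $D$ (\cite[Theorem~VI.4]{HW}). Hence $D$ retracts onto $\sigma$, a contradiction.
\end{proof}

The next lemma is the finite-order case of an observation of Ruane (\cite{Rua}).

\begin{lem}\label{centraliser}
In a CAT(0) group, the centraliser of an element of finite order is CAT(0).
\end{lem}
\begin{proof}
Let $\Gamma$ act geometrically on $X$, let $g\in\Gamma$ have finite order, and let $D$ be a compact set with $\Gamma D=X$. The fixed set $Y$ of $g$ is non-empty, closed, convex and $C(g)$-invariant. By properness, only finitely many conjugates of $g$ fix a point of $D$, say $h_j^{-1}gh_j$ for $1\leq j\leq m$. If $y\in Y\cap hD$, then $h^{-1}gh$ is one of these, so $h\in C(g)h_j$ for some $j$. Thus $Y\subset C(g)(h_1D\cup\dots\cup h_mD)$, and $C(g)$ acts geometrically on $Y$.
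\end{proof}

\subsection{Free products}
In a free product, the centraliser of a non-trivial element of a factor lies in that factor. Two cyclically reduced words with at least two syllables are conjugate only if they are cyclic permutations of each other. A free product of two finite groups has finite outer automorphism group, and so does the free product of a finite group with $\Z$.

\begin{thm}[Fouxe-Rabinovitch, see~\cite{MM}]\label{generators}
If $G=\gp{p_1}*\dots*\gp{p_l}$ is a free product of finite cyclic groups, then $\Aut^0(G)$ is generated by the automorphisms that conjugate one $p_j$ by another $p_i$ and fix the remaining basis elements.
\end{thm}

\begin{thm}[\cite{KV}, see also~\cite{MM,GL}]\label{spine}
Let $G$ be $A_1*A_2*A_3*A_4$ or $A_1*F_2$, with the $A_i$ finite and non-trivial. Then $\Out(G)$ acts properly and cocompactly on a contractible simplicial complex of dimension two.
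\end{thm}

The complex is the spine of the reduced Outer Space of $G$. Its vertices are marked graphs of groups: trees with three to five edges in the first case, and graphs of rank two with two to four edges, none of them separating, in the second.

\begin{thm}\label{known}\
\begin{enumerate}
\item {\rm(\cite{Ger})} $\Aut(F_3)$ is not a subgroup of a CAT(0) group.
\item {\rm(\cite{BV})} $\Out(F_3)$ is not CAT(0).
\item {\rm(\cite{Lym})} If $A_1,A_2$ are non-trivial finite groups, then the spine of the reduced Outer Space of $A_1*A_2*\Z$ has an invariant CAT(0) metric. In particular $\Out(A_1*A_2*\Z)$ is CAT(0).
\end{enumerate}
\end{thm}

\begin{thebibliography}{99}

\bibitem{BC} N.~Brady and J.~Crisp, \emph{Two-dimensional Artin groups with CAT(0) dimension three}, Geom. Dedicata \textbf{94} (2002), 185--214.

\bibitem{Bra} T.~Brady, \emph{Artin groups of finite type with three generators}, Michigan Math. J. \textbf{47} (2000), 313--324.

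\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{BV} M.~R. Bridson and K.~Vogtmann, \emph{On the geometry of the automorphism group of a free group}, Bull. London Math. Soc. \textbf{27} (1995), 544--552.

\bibitem{CP} J.~Crisp and L.~Paoluzzi, \emph{On the classification of CAT(0) structures for the 4-string braid group}, Michigan Math. J. \textbf{53} (2005), 133--163.

\bibitem{Cun} C.~Cunningham, \emph{On the automorphism groups of universal right-angled Coxeter groups}, Ph.D. thesis, Tufts University, 2015.

\bibitem{Ger} S.~M. Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121} (1994), 999--1002.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. \textbf{94} (2007), 695--714.

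\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem{KL} M.~Kapovich and B.~Leeb, \emph{Actions of discrete groups on nonpositively curved spaces}, Math. Ann. \textbf{306} (1996), 341--352.

\bibitem{Kle} B.~Kleiner, \emph{The local structure of length spaces with curvature bounded above}, Math. Z. \textbf{231} (1999), 409--456.

\bibitem{KV} S.~Krsti\'c and K.~Vogtmann, \emph{Equivariant outer space and automorphisms of free-by-finite groups}, Comment. Math. Helv. \textbf{68} (1993), 216--262.

\bibitem{Lym} R.~A. Lyman, \emph{When is the Outer Space of a free product CAT(0)?}, arXiv preprint.

\bibitem{MM} D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. \textbf{122} (1996), no.~582.

\bibitem{PRW} A.~Piggott, K.~Ruane and G.~S. Walsh, \emph{The automorphism group of the free group of rank 2 is a CAT(0) group}, Michigan Math. J. \textbf{59} (2010), 297--302.

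\bibitem{Rua} K.~Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata \textbf{84} (2001), 81--99.

\end{thebibliography}

\end{document}
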